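\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\jb}{{\overline{\jmath}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The vortex--moduli metric is K\"ahler]{Coupled vortex equations:
a short proof that the moduli metric is K\"ahler}
\author{Claude}
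\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C07, 14D20; Secondary 32G13}
\keywords{Coupled vortex equations, stable triple, moduli space,
K\"ahler space}

\begin{abstract}
Biswas and Schumacher proved that the $L^2$ metric on the moduli space of
solutions of the coupled vortex equations over a compact K\"ahler manifold
is K\"ahler. We give a short, self-contained proof, singular points
included. One differentiation of the equations shows that the Hermitian form
is locally $\db$ of an explicit $(1,0)$--form on a smooth ambient space.
Being real, it is closed.
\end{abstract}

\maketitle

\section{Introduction}

A triple $T=(E_1,E_2,\phi)$ on a compact connected K\"ahler manifold
$(X,\omega_X)$ consists of two holomorphic vector bundles and a holomorphic
map $\phi:E_2\to E_1$. Triples and the coupled vortex equations were
introduced by Garc\'ia-Prada and Bradlow \cite{GP,BG}. By the
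Kobayashi--Hitchin correspondence \cite{AG}, every stable triple carries
Hermitian metrics that solve these equations.

The first order deformations of $T$ form the hypercohomology group
$\mathbb H^1(C^\bullet)$ of the complex
\[
C^\bullet:\ \End(E_1)\oplus\End(E_2)\longrightarrow\Hom(E_2,E_1),\qquad
(\xi_1,\xi_2)\longmapsto\xi_1\phi-\phi\xi_2 .
\]
A solution of the equations selects a harmonic representative in each class.
For a holomorphic family of stable triples over a complex space $S$, the
$L^2$ product of the harmonic Kodaira--Spencer representatives is a Hermitian
form $G^{VM}$ on every Zariski tangent space $T_sS$. This is the
\emph{vortex--moduli metric} of Biswas and Schumacher. Our purpose is to give
a simpler proof of their main theorem \cite[Theorem 1.1]{BS}. We state it
with the definition of a K\"ahler form on a singular space
\cite[Section 7]{BS} written out.

\begin{theorem}\label{main}
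Let $\cT$ be an effective holomorphic family of stable triples on $X$ over a
reduced complex space $S$. Every point of $S$ has a neighborhood which embeds
as a closed subspace of a polydisk $W$, carrying a $C^\infty$ K\"ahler form
$\omega_W$, in such a way that $\omega_W$ induces $G^{VM}$ on all Zariski
tangent spaces of this neighborhood. Consequently the vortex--moduli metric
on the moduli space is K\"ahler in the orbifold sense.
\end{theorem}

We do not assume that the solutions depend smoothly on parameters. That
statement, which is \cite[Theorem 1.2]{BS}, is proved along the way.

\begin{theorem}\label{ext}
Let $\cT$ be a holomorphic family of triples over a reduced complex space
$S$, with $\cT_{s_0}$ stable. Every solution of the coupled vortex equations
on $\cT_{s_0}$ belongs to a $C^\infty$ family of solutions on the fibers
$\cT_s$, for $s$ near $s_0$.
\end{theorem}

Here is the idea. Write the family on a fixed $C^\infty$ bundle as
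$(\db_0+A(s),\phi(s))$, with $A$ and $\phi$ holomorphic in $s$. The unknown
metric enters the equations only through the $(1,0)$--part $\partial_0-b$ of
its connection and the adjoint $\phi^*$. In the variables $(b,\phi^*)$ the
equations are \emph{affine, with coefficients holomorphic in $s$}. Applying
$\partial/\partial\overline{s^j}$ to them leads in a few lines to
\begin{equation}\label{formula}
G^{VM}_{i\jb}=\frac{\partial}{\partial\overline{s^j}}\int_X\tr\Big(
\ii\Lambda\Big(b\wedge\frac{\partial A}{\partial s^i}\Big)
+\phi^*\frac{\partial\phi}{\partial s^i}\Big)\,dV .
\end{equation}
The associated $(1,1)$--form is thus real and $\db$--exact, hence closed. The
calculation never uses the integrability of $(\db_0+A,\phi)$. It can therefore
be made on a polydisk containing $S$, and it covers smooth and singular points
together.

The proof in \cite{BS} expresses the form by fiber integrals of Chern--Weil
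forms on $X\times S$, corrected by $\partial\db\|\Phi\|^2$. For singular $S$
it also appeals to the existence of local potentials for such integrals. The
same route is taken for quiver bundles in \cite{BS2}. The K\"ahler quotient
construction \cite{GP,AG,LT} gives the metric on the smooth part. It requires
slices for the gauge group and an identification of the complex structure of
the quotient. Dimensional reduction transfers the question to the
corresponding theorem for stable bundles on $X\times\mathbb P_1$ \cite{ST}.
One can also obtain potentials from a Donaldson type functional, after
constructing it and computing its variations; see \cite[Section 1]{BuS} and
\cite[Appendix B.4]{FNO}. Formula \eqref{formula} makes all of these
constructions unnecessary. We use only Stokes' theorem, the implicit function
theorem and linear elliptic theory.

The argument has the following antecedents. For abelian vortices in the plane,
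Samols \cite{Sa} expressed the metric through first derivatives in the moduli,
so that reality implies the K\"ahler property. His formula, which is localized
at the zeros of the section, was extended to non-abelian vortices on Riemann
surfaces in \cite{Ba,FMNOS}. For stable bundles on a curve, the K\"ahler form
is known to be, up to a constant, $\db$ of the Narasimhan--Seshadri connection
viewed as a section of an affine bundle; see \cite{TZ,Ta}. Formula
\eqref{formula} is an analogue of these facts for triples in any dimension.
Non-integrable operators over an ambient space come from Kuranishi theory, and
are used in \cite{BuS} together with the fiber integral. Obtaining harmonic
representatives by differentiating the equation follows \cite{ST,BS}, and our
implicit function argument is that of \cite{BS}, carried out without
integrability. What we contribute is the deduction of the whole of
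Theorem~\ref{main} from \eqref{formula} on the ambient space. The separate
results of \cite{BS} on the curvature tensor and on Quillen metrics are not
treated here.

Section~\ref{basic} contains the notation and two elementary identities. In
Section~\ref{defo} a family is extended to a polydisk, and in
Section~\ref{stab} the equations are solved there. Section~\ref{herm} proves
\eqref{formula} and Theorem~\ref{main}.

\section{Basic definitions}\label{basic}

Let $n=\dim X$ and $dV=\omega_X^n/n!$, and let $\Lambda$ be the contraction
with $\omega_X$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_X\Lambda(d\eta)\,dV=\int_X d\eta\wedge\frac{\omega_X^{n-1}}{(n-1)!}=0
\end{equation}
for every $1$--form $\eta$.

Fix a triple $(E_1,E_2,\phi_0)$. Put $E=E_1\oplus E_2$, and let
$\fg=\End(E_1)\oplus\End(E_2)$ be the block diagonal part of $\End(E)$. We
regard $\Hom(E_2,E_1)$ and $\Hom(E_1,E_2)$ as the off-diagonal blocks. All
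Hermitian metrics on $E$ will be of the form $h=h_1\oplus h_2$. Given real
numbers $\tau_1,\tau_2$, put $\tau=\tau_1\Id_{E_1}\oplus\tau_2\Id_{E_2}$. The
two \emph{coupled vortex equations} for a triple with homomorphism $\phi$ are
the diagonal blocks of
\begin{equation}\label{vortex}
\ii\Lambda\Omega+[\phi,\phi^*]=\tau .
\end{equation}
Here $\Omega$ is the curvature of the Chern connection of $h$, and $*$ is the
adjoint for $h$. On forms, adjoints include conjugation of the form part.

Fix a reference metric $h_0$, with Chern connection $\partial_0+\db_0$,
curvature $\Omega_0$ and adjoint $\dagger$. The spaces of $C^\infty$ sections
\[
Q=\cA^{0,1}(\fg)\oplus\cA^0(\Hom(E_2,E_1)),\qquad
P=\cA^{1,0}(\fg)\oplus\cA^0(\Hom(E_1,E_2))
\]
are paired by the complex bilinear form
\[
B\big((a,\psi),(b,\chi)\big)=\int_X\tr\big(\ii\Lambda(b\wedge a)
+\chi\psi\big)\,dV .
\]
This pairing involves neither a metric nor a holomorphic structure on $E$. The
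$L^2$ product on $Q$ defined by a metric $h$ is
\begin{equation}\label{L2}
\langle m,m'\rangle_h=B(m,m'^{\,*}).
\end{equation}

We think of $q=(A,\phi)\in Q$ as the operator $\db_A=\db_0+A$ together with
the map $\phi$. It is a holomorphic triple if $\db_A^2=0$ and $\db_A\phi=0$,
but we do not impose these conditions. For $\xi\in\cA^0(\fg)$ and
$p=(b,\chi)\in P$ define
\begin{align*}
D_q\xi&=(\db_A\xi,\,[\phi,\xi])\ \in Q,\\
N(q,p)&=\ii\Lambda(\Omega_0+\partial_0A-\db_Ab)+[\phi,\chi]-\tau\
\in\cA^0(\fg).
\end{align*}
The expression $\Omega_0+\partial_0A-\db_Ab$ is the $(1,1)$--part of the
curvature of the connection $(\partial_0-b)+\db_A$. The map $N$ is affine in
$p$, and its linear part is minus the transpose of $D_q$. This is a form of
the familiar moment map identity:

\begin{lemma}\label{affine}
For all $q\in Q$, $p\in P$ and $\xi\in\cA^0(\fg)$,
\[
\int_X\tr\big(\xi N(q,p)\big)\,dV
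=\int_X\tr\big(\xi N(q,0)\big)\,dV-B(D_q\xi,p).
\]
\end{lemma}

\begin{proof}
We have $\tr(\xi\,\db_Ab)=\tr(b\wedge\db_A\xi)+\db\tr(b\xi)$ and
$\tr(\xi[\phi,\chi])=-\tr(\chi[\phi,\xi])$. Now integrate and use
\eqref{stokes}.
\end{proof}

Let $h=h_0(H\,\cdot\,,\cdot)$, where $H=H^\dagger$ is a positive section of
$\fg$. Its adjoint is $m^*=H^{-1}m^\dagger H$. The $h$--unitary connection
with $(0,1)$--part $\db_A$ has $(1,0)$--part
$H^{-1}\circ(\partial_0-A^\dagger)\circ H$. Writing the latter as
$\partial_0-b$, we find that $(b,\phi^*)$ equals
\begin{equation}\label{p}
p(q,H):=H^{-1}q^\dagger H-(H^{-1}\partial_0H,\,0).
\end{equation}
Hence $N(q,p(q,H))$ is $h$--self-adjoint, and \eqref{vortex} reads
\begin{equation}\label{N}
N(q,p(q,H))=0 .
\end{equation}
This equation makes sense for every $q\in Q$. We use \eqref{p} to define
$p(q,H)$ for all invertible sections $H$ of $\fg$, self-adjoint or not.

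\begin{lemma}\label{change}
For $h$ as above and every invertible $k\in\cA^0(\fg)$,
\[
p(q,Hk)=p(q,H)-k^{-1}(D_qk^*)^* .
\]
In particular, the derivative of $p(q,\cdot)$ at $H$ is the complex linear map
$H\eta\mapsto-(D_q\eta^*)^*$.
\end{lemma}

\begin{proof}
By \eqref{p},
\[
p(q,Hk)=k^{-1}p(q,H)k-(k^{-1}\partial_0k,0)
=p(q,H)-k^{-1}\big(\partial_0k-[b,k],\,[k,\phi^*]\big).
\]
Since the connection is unitary, $\partial_0k-[b,k]=(\db_Ak^*)^*$. Also
$[k,\phi^*]=[\phi,k^*]^*$.
\end{proof}

\section{Deformations}\label{defo}

Let $q=(A,\phi)$ be a holomorphic triple, and let $\varepsilon^2=0$. For
$m=(a,\psi)\in Q$, the structure $q+\varepsilon m$ is holomorphic exactly when
$m$ is a \emph{cocycle}, that is, $\db_Aa=0$ and $\db_A\psi+[a,\phi]=0$.
Conjugation by $\Id+\varepsilon\xi$ adds $D_q\xi$ to $m$. The Dolbeault
description of the space of first order deformations is
\[
\mathbb H^1(C^\bullet)=\{\text{cocycles}\}/D_q\cA^0(\fg).
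\]
(In \cite{BS} the cocycle $(a,\psi)$ is written $(-\psi,a)$, which does not
affect inner products.) A cocycle is \emph{harmonic} for $h$ if it is
orthogonal to $D_q\cA^0(\fg)$. Clearly a class contains at most one harmonic
cocycle.

A holomorphic family over $S$ is a triple $\cT=(\cE_1,\cE_2,\Phi)$ on
$X\times S$; we put $\cE=\cE_1\oplus\cE_2$. A vector $v\in T_sS$ is a morphism
to $S$ from the double point, whose ring is $\C[\varepsilon]$. The class of
the pull-back of $\cT$ is the Kodaira--Spencer class $\rho_s(v)$. The family
is \emph{effective} if the maps $\rho_s$ are injective. An object on
$X\times S$ is called $C^\infty$ if it is locally the restriction of a
$C^\infty$ object on a smooth ambient space.

\begin{lemma}\label{ambient}
Let $S$ be a closed subspace of a polydisk $W$, with $0\in S$, and let
$\cT_0=(E_1,E_2,\phi_0)$. After shrinking $W$, there are a $C^\infty$
identification $u$ of $\cE$ with the pull-back of $E$, equal to the identity
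at $s=0$, and elements $q(s)\in Q$ for all $s\in W$, such that:
\begin{enumerate}
\item $q$ is $C^\infty$ on $X\times W$ and holomorphic in $s$;
\item for $s\in S$, the map $u$ identifies $q(s)$ with $\cT_s$, and for
$v\in T_sS$ the derivative $\partial_vq$ is a cocycle representing
$\rho_s(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $W$, we can cover $X$ by finitely many open sets $U_\nu$ such
that $\cE_1$ and $\cE_2$ are trivial on $U_\nu\times S$. Over these sets there
are holomorphic block diagonal isomorphisms
$u_\nu:\mathrm{pr}_X^*E\to\cE$ which are the identity at $s=0$. Choose a
subordinate partition of unity $\lambda_\nu$ on $X$, and put
\begin{equation}\label{triv}
u=\sum_\nu\lambda_\nu u_\nu,\qquad
A=\sum_\nu(\db\lambda_\nu)\,u^{-1}u_\nu,\qquad \phi=u^{-1}\Phi u .
\end{equation}
For $s$ near $0$ the map $u$ is invertible. It transports the Dolbeault
operator of $\cE$ along $X$ to $\db_0+A$, and $\Phi$ to $\phi$. The same holds
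after pull-back to any double point of $S$.

Given $x\in X$, write $\Phi$ and those $u_\nu$ with
$x\in\operatorname{supp}\lambda_\nu$ as block matrices in holomorphic frames.
Their blocks extend holomorphically to a neighborhood of $(x,0)$ in
$X\times W$. On a smaller neighborhood, \eqref{triv} then defines an extension
of $(A,\phi)$ which is $C^\infty$, and holomorphic in $s$. Shrink $W$ and glue
finitely many of these extensions by a partition of unity on $X$. The result
$q$ satisfies (1).

A holomorphic function $f$ on the ambient space pulls back under $v\in T_sS$
to $f(\cdot,s)+\varepsilon\,\partial_vf$. Therefore, for each local extension,
$q(s)+\varepsilon\,\partial_vq$ is the expression \eqref{triv} for the
pull-back of $\cT$ under $v$. Gluing preserves this equality, which gives (2).
\end{proof}

\section{Stability and the coupled vortex equations}\label{stab}

\subsection{Notions}
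Normalize the volume of $X$ to $2\pi$, and compute degrees with
$\omega_X^{n-1}/(n-1)!$. We always assume the necessary condition
$\deg E=\tau_1\rk E_1+\tau_2\rk E_2$, and we put $\alpha=\tau_1-\tau_2$. The
slope of a triple is $(\deg E+\alpha\rk E_2)/\rk E$. The triple is
\emph{stable} if every coherent subtriple of total rank strictly between $0$
and $\rk E$ has smaller slope. A stable triple admits a solution of
\eqref{vortex} \cite[Theorem 3.1]{AG}. This fact serves only to define
$G^{VM}$; one may equally restrict attention to the stable triples that admit
a solution.

In the proofs, stability is used only through the standard property
\begin{equation}\label{simple}
\ker D_q=\C\cdot\Id\qquad\text{for a stable triple } q .
\end{equation}
Indeed, an element of $\ker D_q$ is an endomorphism of the triple. After
subtracting an eigenvalue, its determinant, which is constant, vanishes. If
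the endomorphism were now nonzero, its kernel and image would both have
smaller slope than the triple. But the slope of the triple is a weighted mean
of these two slopes.

\begin{lemma}\label{unique}
Two solutions of \eqref{vortex} on a stable triple $q$ differ by a positive
constant factor.
\end{lemma}

\begin{proof}
Let the solutions be $h$ and $h(k\,\cdot\,,\cdot)$, with $k=k^*>0$. Apply
Lemma~\ref{affine} with $\xi=k$ to both and subtract. By Lemma~\ref{change},
\[
0=B\big(D_qk,\,k^{-1}(D_qk)^*\big)=\|(D_qk)\,k^{-1/2}\|_h^2 .
\]
So $k$ is a scalar by \eqref{simple}.
\end{proof}

\subsection{Solutions over the ambient space}
We use the following standard fact of Schauder theory. A formally self-adjoint
second order elliptic operator with $C^\infty$ coefficients on $X$ is an
isomorphism between the $L^2$--orthogonal complements of its kernel in the
H\"older spaces $C^{\ell+2,1/2}$ and $C^{\ell,1/2}$, for every $\ell\geq0$.

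\begin{proposition}\label{ift}
Let $q(s)\in Q$, $s\in W$, be $C^\infty$ on $X\times W$. Suppose that
$q(0)=(0,\phi_0)$ is stable and that $h_0$ is a solution for it. After
shrinking $W$, there are positive $H(s)=H(s)^\dagger$, of class $C^\infty$ on
$X\times W$ and with $H(0)=\Id$, which solve \eqref{N} for $q(s)$.
\end{proposition}

\begin{proof}
Let $V^\ell$ be the real Banach space of $h_0$--self-adjoint sections $w$ of
$\fg$ of class $C^{\ell,1/2}$ with $\int_X\tr w\,dV=0$. For small $w\in V^2$
put
\[
F(s,w)=(\Id+w)\,N\big(q(s),\,p(q(s),(\Id+w)^2)\big)\,(\Id+w)^{-1}.
\]
The conjugation makes $F(s,w)$ self-adjoint for $h_0$. By \eqref{stokes} and
Lemma~\ref{affine} with $\xi=\Id$, the integral $\int_X\tr N(q,p)\,dV$ is
independent of $q$ and $p$. It is zero because $h_0$ is a solution. So $F$
takes values in $V^0$. It is a $C^\infty$ map, being built from derivatives,
products and inverses, and $F(0,0)=0$.

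By Lemma~\ref{change}, the derivative of $F$ in $w$ at $(0,0)$ is $2L$, where
\[
Lw=\ii\Lambda\db_0\partial_0w+[\phi_0,[\phi_0^\dagger,w]]
\]
is an elliptic operator on the self-adjoint sections of $\fg$.
Lemma~\ref{affine} gives
\[
\int_X\tr(w'Lw)\,dV=\langle D_{q(0)}w',D_{q(0)}w\rangle_{h_0}.
\]
The left side is real for self-adjoint $w$ and $w'$. Hence $L$ is formally
self-adjoint, and its kernel is $\R\cdot\Id$ by \eqref{simple}. Thus
$L:V^2\to V^0$ is an isomorphism. The implicit function theorem provides a
$C^\infty$ map $s\mapsto w(s)\in V^2$ with $w(0)=0$ and $F(s,w(s))=0$. Put
$H=(\Id+w)^2$.

Multiplied by $H$, equation \eqref{N} takes the form
$(1+\ii\Lambda\db_0\partial_0)H=R$. Here $R$ is a polynomial in $H$, $H^{-1}$
and the first derivatives of $H$ along $X$, with $C^\infty$ coefficients on
$X\times W$. The operator on the left is $1+\partial_0^*\partial_0$, which is
invertible. So if $s\mapsto H(s)$ is $C^\infty$ with values in $C^{\ell,1/2}$,
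$\ell\geq 2$, it is $C^\infty$ with values in $C^{\ell+1,1/2}$. By induction
$H$ is $C^\infty$ on $X\times W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Embed a neighborhood of $s_0$ in a polydisk, with $s_0=0$, and take the given
solution as $h_0$. Apply Proposition~\ref{ift} to the family of
Lemma~\ref{ambient}. Then restrict the metrics to $S$ and transport them to
$\cE$ by $u$.
\end{proof}

\section{Hermitian structure on the moduli space}\label{herm}

\begin{definition}[{\cite[Definition 6.1]{BS}}]\label{VM}
Let $\cT$ be a family of stable triples over $S$, and let $h$ be a solution on
$\cT_s$. For $v,v'\in T_sS$, the number $G^{VM}(v,v')$ is the product
\eqref{L2} of the harmonic representatives of $\rho_s(v)$ and $\rho_s(v')$.
\end{definition}

Multiplying $h$ by a constant does not change adjoints. So by
Lemma~\ref{unique}, $G^{VM}$ is independent of the choice of $h$. It is
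therefore compatible with isomorphisms of families and with base change.

Let $s^1,\dots,s^d$ be the coordinates on $W$. We write $f_{|j}$ and
$f_{|\jb}$ for the ordinary derivatives with respect to $s^j$ and
$\overline{s^j}$.

\begin{proposition}\label{key}
Let $q(s)$ and $H(s)$ be $C^\infty$ on $X\times W$ and solve \eqref{N}, with
$q$ holomorphic in $s$. Let $h$ be the metric defined by $H$, and put
\[
p=p(q,H),\qquad \xi_j=H^{-1}H_{|j},\qquad \mu_j=q_{|j}-D_q\xi_j .
\]
Then at every point of $W$ the element $\mu_j$ is orthogonal to
$D_q\cA^0(\fg)$, and
\begin{equation}\label{exact}
\langle\mu_i,\mu_j\rangle_h=B(q_{|i},p)_{|\jb}\, .
\end{equation}
\end{proposition}

\begin{proof}
We have $(q^\dagger)_{|\jb}=(q_{|j})^\dagger$ and
$H_{|\jb}=(H\xi_j)^\dagger=H\xi_j^*$. So \eqref{p} and Lemma~\ref{change} give
\[
p_{|\jb}=(q_{|j})^*-(D_q\xi_j)^*=\mu_j^* .
\]
Fix $\xi\in\cA^0(\fg)$. By Lemma~\ref{affine} and \eqref{N},
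\[
B(D_q\xi,p)=\int_X\tr\big(\xi N(q,0)\big)\,dV .
\]
Both $D_q\xi$ and $N(q,0)=\ii\Lambda(\Omega_0+\partial_0A)-\tau$ are
holomorphic in $s$. Differentiating with respect to $\overline{s^j}$, we
obtain
\[
\langle D_q\xi,\mu_j\rangle_h=B(D_q\xi,p_{|\jb})=0 .
\]
This is the first assertion. Since $q_{|i}$ is holomorphic in $s$, it implies
\[
\langle\mu_i,\mu_j\rangle_h=\langle q_{|i},\mu_j\rangle_h
=B(q_{|i},p_{|\jb})=B(q_{|i},p)_{|\jb}\, .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Embed a neighborhood of the given point minimally in a polydisk $W$, so that
the point is $0$ and $T_0S=T_0W$. Let $h_0$ be a solution on $\cT_0$. Take $q$
from Lemma~\ref{ambient} and $H$ from Proposition~\ref{ift}, and define
$C^\infty$ forms on $W$ by
\[
\omega_W=\ii\sum_{i,j}\langle\mu_i,\mu_j\rangle_h\,
ds^i\wedge d\overline{s^j},\qquad
\theta=\sum_iB(q_{|i},p)\,ds^i .
\]
By \eqref{exact}, $\omega_W=-\ii\,\db\theta$, so $\db\omega_W=0$. As
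$\omega_W$ is real, also $\partial\omega_W=0$. Thus $\omega_W$ is closed.

Let $s\in S$ and $v=\sum v^j\partial/\partial s^j\in T_sS$. The element
$\sum v^j\mu_j$ differs from $\partial_vq$ by an element of $D_q\cA^0(\fg)$.
By Lemma~\ref{ambient} it is a cocycle representing $\rho_s(v)$, and by
Proposition~\ref{key} it is harmonic. Hence $\omega_W$ induces $G^{VM}$ on
$T_sS$, and \eqref{exact} is formula \eqref{formula}. Since $\rho_0$ is
injective on $T_0S=T_0W$, the form $\omega_W$ is positive definite at $0$.
After shrinking $W$ it is a K\"ahler form.

Finally, the charts of the moduli space are the reduced bases of universal
deformations, which are effective. The changes of charts and the actions of
isotropy groups come from isomorphisms of families. They preserve $G^{VM}$, as
noted after Definition~\ref{VM}. So the K\"ahler forms on the charts define a
K\"ahler metric on the moduli space in the orbifold sense.
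\end{proof}

\end{document}
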